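\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\overline{x}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\supp}{{\rm supp}}

\title{Brownian Motions Started at Points Characterize\\ Measured Gromov Convergence of RCD$(K,\infty)$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that pointed RCD$(K,\infty)$ spaces converge in the pointed measured Gromov sense, up to normalization of the measures, if and only if the Brownian motions started at the base points converge weakly as continuous paths on $[0,\infty)$. No bound on the dimension, diameter, mass or heat kernel is assumed. We also give rates: a dimension-free H\"older estimate for heat flows with the optimal exponent $1/2$, and a H\"older estimate on path space in finite dimension.
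\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
This paper concerns the relation between the convergence of spaces with a lower Ricci curvature bound and the convergence of their Brownian motions. A metric measure space satisfying the Riemannian curvature-dimension condition RCD$(K,\infty)$ carries a Brownian motion, constructed from its distance and its measure. The class contains weighted Riemannian manifolds, their limits, and Hilbert spaces with log-concave measures, and it is closed under pointed measured Gromov (pmG) convergence. It is therefore natural to ask:
\begin{enumerate}
\item[(Q1)] Is pmG convergence equivalent to weak convergence of the Brownian motions started at the base points?
\item[(Q2)] How close are the Brownian motions on two nearby spaces?
\end{enumerate}

Suzuki \cite{Su19} answered (Q1) affirmatively for RCD$^*(K,N)$ spaces with $N<\infty$ and uniformly bounded diameter. For RCD$(K,\infty)$ spaces he proved an equivalence in which the initial law is a weighted version of the reference measure. In that case the initial law already encodes the geometry. For Brownian motions started at points he obtained partial implications, under additional hypotheses and away from time zero.

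We answer (Q1) for all RCD$(K,\infty)$ spaces. The converse implication turns out to require only the one-dimensional marginals at the multiples of a fixed time. We then give estimates for (Q2).

\subsection{Main Results}
A \emph{pointed metric measure (p.m.m.)\ space} $\mathcal X=(X,d,m,\x)$ consists of a complete separable metric space, a Borel measure that is finite on bounded sets, and a point $\x\in X$. We always replace $X$ by the support of $m$, so that $\supp[m]=X$. On an RCD$(K,\infty)$ space, $\B^x$ and $\B^\nu$ denote the laws of the Brownian motion $(B_t)_{t\ge0}$ with starting point $x$ and initial law $\nu$, respectively.

\begin{asmp}\label{asmp}
Let $K\in\R$. The p.m.m.\ spaces $\mathcal X_n=(X_n,d,m_n,\x_n)$ satisfy RCD$(K,\infty)$ and are isometrically embedded in a complete separable metric space $(Z,d)$.
\end{asmp}

We say that $\mathcal X_n$ \emph{converges to $\mathcal X_\infty$ in $Z$} if $\x_n\to\x_\infty$ and $\int f\,dm_n\to\int f\,dm_\infty$ for every bounded continuous $f:Z\to\R$ with bounded support. By definition, pmG convergence means that this holds for some choice of $Z$ and of the embeddings \cite{GMS15}. The convergence holds \emph{up to normalization} if it holds after replacing $m_n$ by $c_nm_n$ for some constants $c_n>0$.

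\begin{thm}\label{thm:main}
Suppose that Assumption \ref{asmp} holds for $n\in\N\cup\{\infty\}$, and fix $\tau>0$. Let $B^n$ be the Brownian motion on $X_n$ started at $\x_n$. The following are equivalent.
\begin{itemize}
\item[{\bf (i)}] {\rm\bf (Spaces)} $\mathcal X_n$ converges to $\mathcal X_\infty$ in $Z$ up to normalization.
\item[{\bf (ii)}] {\rm\bf (Paths)} $\B_n^{\x_n}\to\B_\infty^{\x_\infty}$ weakly in $\mathcal P(C([0,\infty);Z))$.
\item[{\bf (iii)}] {\rm\bf (Marginals)} $B^n_{k\tau}\to B^\infty_{k\tau}$ in law for each $k=0,1,2,\dots$.
\item[{\bf (iv)}] {\rm\bf (Two Steps)} $(B^n_0,B^n_\tau,B^n_{2\tau})\to(B^\infty_0,B^\infty_\tau,B^\infty_{2\tau})$ in law.
\end{itemize}
If they hold, then $\B_n^{\nu_n}\to\B_\infty^{\nu_\infty}$ weakly whenever $\nu_n\in\mathcal P(X_n)$ converges weakly to $\nu_\infty\in\mathcal P(X_\infty)$.
\end{thm}

\begin{rem}
We compare Theorem \ref{thm:main} with \cite{Su19}.
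\begin{enumerate}
\item[(i)] In \cite[Theorem 1.4]{Su19}, convergence from points is proved on $[\e,\infty)$, $\e>0$, assuming $m_n(X_n)=1$ or a uniform heat kernel bound. The converse in \cite[Theorem 1.6]{Su19} assumes a heat kernel bound, together with $K>0$ or bounded diameter. The equivalence on $[0,\infty)$ in \cite[Theorem 1.7]{Su19} assumes finite dimension and bounded diameter. Theorem \ref{thm:main} removes all these hypotheses.
\item[(ii)] The normalization is unavoidable, here and in the converse statements of \cite{Su19}, because $m$ and $cm$ have the same Brownian motion. If $\int(1-d(\cdot,\x_n))^+dm_n=1$ for all $n\le\infty$, then one can take $c_n=1$.
\end{enumerate}
\end{rem}

The limit space need not be known in advance.

\begin{thm}\label{thm:compact}
Suppose that Assumption \ref{asmp} holds for $n\in\N$. Then $\{\B_n^{\x_n}\}$ is tight in $\mathcal P(C([0,\infty);Z))$ if and only if every subsequence of $\{\mathcal X_n\}$ has a further subsequence converging in $Z$ up to normalization. In particular, every weak limit point of $\{\B_n^{\x_n}\}$ is the law of the Brownian motion on an RCD$(K,\infty)$ space.
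\end{thm}

We turn to (Q2). Let $(X,d,m)$ and $(X',d,m')$ be embedded in $Z$. A \emph{coupling} of $m$ and $m'$ is a Borel measure $\pi$ on $X\times X'$ with these marginals, which may have infinite mass. We write $\HH_t,\HH'_t$ for the heat flows, $W_2$ for the $L^2$-Wasserstein distance and $I_m$ for the Fisher information.

\begin{thm}\label{thm:heat}
Let $X,X'$ be RCD$(K,\infty)$ spaces, let $\delta>0$, and let $\pi$ be a coupling concentrated on $\{d\le\delta\}$. Let $0<t\le T$, $\mu\in\mathcal P_2(X)$, $\mu'\in\mathcal P_2(X')$, and put $\ell=t\,(I_m(\mu)+I_{m'}(\mu'))^{1/2}$. Then
\[
W_2(\HH_t\mu,\HH'_t\mu')\le C(K,T)\bigl(W_2(\mu,\mu')+\delta+\sqrt{\delta\ell}\,\bigr).
\]
The exponent $1/2$ of $\delta$ cannot be increased, even if $K=0$, $\mu=\mu'$ and $t,\ell\le1$.
\end{thm}

\begin{thm}\label{thm:path}
Let $X,X'$ be RCD$^*(K,N)$ spaces with $1<N<\infty$, and let $\pi$ be a coupling. Let $\nu\in\mathcal P(X)$, $\nu'\in\mathcal P(X')$, $T\ge1$ and $0<\delta\le1/2$. Assume one of the following.
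\begin{itemize}
\item[{\bf (a)}] $\pi$ is concentrated on $\{d\le\delta\}$.
\item[{\bf (b)}] For some $\Lambda>0$, we have $\nu\le\Lambda m$, $\nu'\le\Lambda m'$ and $\Lambda\int d^2\,d\pi\le\delta^2$.
\end{itemize}
Then, with $C=C(K,N,T)$,
\begin{equation}\label{eq:marg}
\sup_{0<t\le T}W_2(\HH_t\nu,\HH'_t\nu')\le C\bigl(W_2(\nu,\nu')+\delta^{1/2}\bigr).
\end{equation}
Moreover, the Brownian motions with initial laws $\nu$ and $\nu'$ can be coupled so that
\begin{equation}\label{eq:path}
\E\sup_{t\le T}d(B_t,B'_t)\le C\Bigl(W_2(\nu,\nu')+\delta^{1/4}\sqrt{\log(1/\delta)}\Bigr).
\end{equation}
\end{thm}

\begin{rem}
We record two special cases and the limits of these results.
\begin{enumerate}
\item[(i)] For probability measures $m,m'$, take $\nu=m$, $\nu'=m'$ and $\Lambda=1$ in (b). The law of the stationary Brownian motion is then H\"older continuous with respect to Sturm's transportation distance between spaces \cite{St06}, with no dependence on the diameter.
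\item[(ii)] Dirac initial laws are allowed in (a). Suppose instead that $m,m'$ are probability measures, $W_2(m,m')\le\delta\le1/2$, and both diameters are at most $D$. Apply (b) to the normalized restrictions of $m,m'$ to the balls of radius $r=\delta^{2/(N+8)}$ around $x,x'$. The Bishop--Gromov inequality allows $\Lambda=Cr^{-N}$. With Lemma \ref{lem:coupling}, this couples $\B^x$ and $\B'^{x'}$ with error at most $C(K,N,T,D)\bigl(d(x,x')+r\sqrt{\log(1/\delta)}\bigr)$.
\item[(iii)] We do not claim that the exponents in Theorem \ref{thm:path} are optimal, and we have no rate on path space for $N=\infty$. We also do not know whether $k=0,1$ alone suffices in Theorem \ref{thm:main}(iii).
\end{enumerate}
\end{rem}

\subsection{Historical Remarks}
\begin{rem}
The following works are closest to ours or supply its ideas.
\begin{description}
\item[(i)] Before \cite{Su19}, Ambrosio--Savar\'e--Zambotti \cite{ASZ09} proved stability of the diffusions associated with log-concave measures on a Hilbert space. Suzuki \cite{Su18} treated non-symmetric diffusions on RCD spaces. For Dirac initial laws, that paper also assumes finite dimension and bounded diameter.
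\item[(ii)] Stability of the heat flow under pmG convergence is due to Gigli--Mondino--Savar\'e \cite{GMS15}. Ambrosio--Honda--Tewodrose \cite{AHT18} proved pointwise convergence of heat kernels in finite dimension. Gigli--Vincini \cite{GV24} extended the stability of heat flows to convergence in concentration. These results are qualitative.
\item[(iii)] Our proof of (i)$\Rightarrow$(ii) follows the scheme of \cite{Su19}, which uses the Lyons--Zheng decomposition. To reach time zero we add the pathwise coupling of Sturm \cite{St15}, which rests on Savar\'e's $W_\infty$-contraction \cite{Sa14}; see also Braun--Habermann--Sturm \cite{BHS21}.
\item[(iv)] The converse in \cite{Su19} uses convergence to equilibrium, which is unavailable for infinite measures. We use Wang's Harnack inequality \cite{Wa97}, proved on RCD$(K,\infty)$ spaces by Li \cite{Li16}, together with a uniqueness lemma. The derivation of upper kernel bounds and Lipschitz bounds from this inequality is known; see Tamanini \cite{Ta19}.
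\item[(v)] For the rates we transfer measures along a coupling, as in Sturm \cite{St06}. We then compare two flows with separate time variables, in the spirit of Crandall--Liggett \cite{CL71} and Kuznetsov \cite{Ku76}. The time steps are ordered as in Strang's splitting \cite{Str68}. Muratori--Savar\'e \cite{MS20} proved error estimates of order $1/2$ for time discretizations of such flows on a fixed space. We know of no earlier rate for Brownian motions on varying RCD spaces.
\end{description}
\end{rem}

\subsection{Organization of the Paper}
Section \ref{sec:pre} states the known results that we use. Section \ref{sec:bm} contains estimates for the Brownian motion and the heat kernel, and Section \ref{sec:ex} gives examples. Sections \ref{sec:main}--\ref{sec:path} prove the four theorems in order.

\section{Notation \& Preliminary Results}\label{sec:pre}
\subsection{Notation}
We write $U_r(x)$ for the open ball, $\mathcal P(X)$ for the Borel probability measures, and $\mathcal P_2(X)$ for those with finite second moment. The subscript $bs$ means bounded with bounded support. We abbreviate $\int f\,d\mu$ by $\mu(f)$. Primes refer to a second space, and time derivatives are denoted by dots. We put $\kappa=\max\{-K,0\}$. The constant $C$ may change from line to line.

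\subsection{RCD$(K,\infty)$ Spaces}
Let $|\nabla f|$ be the minimal weak upper gradient, and let $\Ent_m(\rho m)=\int\rho\log\rho\,dm$. The space is RCD$(K,\infty)$ if $\Ent_m$ is $K$-convex along some $W_2$-geodesic between any two measures in its domain, and the Cheeger energy $\frac12\int|\nabla f|^2dm$ is quadratic \cite{AGS14b,AGMR15}. The Dirichlet form $\int\langle\nabla f,\nabla g\rangle dm$ is then quasi-regular, strongly local and conservative. Our Brownian motion has its generator $\Delta$.

The heat flow $\HH_t$ is the gradient flow of $\Ent_m$ on $\mathcal P_2(X)$. For $t>0$ we have $\HH_t\delta_x\ll m$, and $P_tf(x)=\int f\,d\HH_t\delta_x$ is a version of $e^{t\Delta}f$. The formula $\HH_t\nu=\int\HH_t\delta_x\,d\nu(x)$ extends the flow to $\mathcal P(X)$. We set $I_m(\rho m)=4\int|\nabla\sqrt\rho|^2dm$ if $\rho m$ has finite entropy and $\sqrt\rho\in W^{1,2}$, and $I_m=\infty$ otherwise.

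We use the following facts, in which $\mu\in\mathcal P_2(X)$ and $\mu_t=\HH_t\mu$.
\begin{description}
\item[(F1)] \cite{AGS14b,AGMR15} For $\sigma\in\mathcal P_2(X)$ with finite entropy and $0<a<b$,
\[
W_2^2(\mu_b,\sigma)-W_2^2(\mu_a,\sigma)\le\int_a^b\bigl\{\kappa W_2^2(\mu_t,\sigma)+2\Ent_m(\sigma)-2\Ent_m(\mu_t)\bigr\}dt.
\]
\item[(F2)] \cite{AGS14a,MS20} The curve $\mu_t$ is $W_2$-continuous on $[0,\infty)$. Both $\mu_t$ and $\Ent_m(\mu_t)$ are locally Lipschitz on $(0,\infty)$, and
\[
-\tfrac{d}{dt}\Ent_m(\mu_t)=|\dot\mu_t|^2=I_m(\mu_t)\quad\text{for a.e.\ }t.
\]
The function $e^{-2\kappa t}I_m(\mu_t)$ is non-increasing on $[0,\infty)$ and finite for $t>0$.
\item[(F3)] \cite{Sa14} There is a coupling of $\HH_t\delta_x$ and $\HH_t\delta_y$ concentrated on $\{d\le e^{\kappa t}d(x,y)\}$.
\item[(F4)] \cite{Li16} Put $a_t=\kappa/(2(1-e^{-2\kappa t}))$, or $a_t=1/(4t)$ if $\kappa=0$. For Borel $f\ge0$, $p>1$ and all $x,y\in X$,
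\[
(P_tf(x))^p\le P_t(f^p)(y)\exp\Bigl(\frac{p}{p-1}\,a_t\,d^2(x,y)\Bigr).
\]
\item[(F5)] \cite{AGS14b,AGMR15} If $f\in W^{1,2}$ and $|\nabla f|\le L$ a.e., then $f$ has an $L$-Lipschitz representative.
\item[(F6)] \cite[Lemma 4.11]{AGS14a} Minimal weak upper gradients of functions in ${\rm Lip}_{bs}(X)$ do not change if $m$ is multiplied by a density that is bounded above and away from zero on bounded sets.
\end{description}

\subsection{Stability}
The following results are \cite[Theorems 7.2 and 7.7]{GMS15}.
\begin{description}
\item[(F7)] If RCD$(K,\infty)$ spaces $\mathcal X_n$ converge in $Z$ to a p.m.m.\ space $\mathcal X_\infty$, then $\mathcal X_\infty$ is RCD$(K,\infty)$. Moreover, $\HH^n_t\delta_{y_n}\to\HH^\infty_t\delta_y$ weakly whenever $X_n\ni y_n\to y\in X_\infty$.
\end{description}

\subsection{RCD$^*(K,N)$ Spaces}
We refer to \cite{EKS15} for the definition. These spaces are RCD$(K,\infty)$ and satisfy the Bishop--Gromov inequality. We need two further estimates.
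\begin{description}
\item[(F8)] $I_m(\mu_t)\le Ne^{2\kappa t}/(2t)$. This follows from the bound on $W_2(\HH_s\mu,\HH_t\mu)$ in \cite[Theorem 4.1]{EKS15} by letting $s\to t$.
\item[(F9)] \cite[Theorem 1.2]{JLZ16} For $t\le1$, the density of $\HH_t\delta_x$ at $y$ is at most
\[
C(K,N)\,m(U_{\sqrt t}(x))^{-1}e^{-d^2(x,y)/(5t)}.
\]
\end{description}

\section{Brownian Motion on RCD Spaces}\label{sec:bm}
In this section $(X,d,m)$ is an RCD$(K,\infty)$ space.

\subsection{Coupling and Increments}
The first lemma is known \cite{St15,BHS21}. We include a short proof because continuity at time zero, from every starting point, is essential below.

\begin{lem}\label{lem:coupling}
For every $x\in X$ there is a unique law $\B^x$ on $C([0,\infty);X)$ of a Markov process started at $x$ with transition kernels $\HH_t\delta_y$. For all $x,y$ there is a coupling $(B,\tilde B)$ of $\B^x$ and $\B^y$ such that
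\begin{equation}\label{eq:coupling}
d(B_t,\tilde B_t)\le e^{\kappa t}d(x,y)\quad\text{for all }t\ge0.
\end{equation}
\end{lem}
\begin{proof}
Dirichlet form theory gives $\B^x$ for $x$ in a set $X_0$ of full measure \cite{AGS14b,AGMR15}. Let $x,y\in X_0$. Iterating a measurable selection of the couplings in (F3), we obtain a coupling that satisfies \eqref{eq:coupling} at any given finite set of times. The set of all couplings of $\B^x$ and $\B^y$ is compact, and these constraints are closed. Hence one coupling satisfies \eqref{eq:coupling} at all rational times, and so at all times.

Thus $x\mapsto\B^x$ is uniformly continuous on the dense set $X_0$ for the Prokhorov metric, and it extends continuously to $X$. The bound \eqref{eq:coupling} passes to the limit. So do the formulas for the finite-dimensional distributions, because $P_t$ preserves $C_b(X)$ by (F3).
\end{proof}

\begin{lem}\label{lem:moment}
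There is an absolute constant $C$ such that every $L$-Lipschitz function $g$ with bounded support satisfies
\[
\int_X\E^y|g(B_t)-g(B_s)|^4\,dm(y)\le CL^4\,m(\supp[g])\,|t-s|^2.
\]
\end{lem}
\begin{proof}
Since $m$ is invariant, we may take $s=0$. We use the Lyons--Zheng decomposition \cite[Section 5.7]{FOT11}, which applies to quasi-regular forms by the transfer method \cite[Chapter VI]{MR92}. It gives $g(B_t)-g(B_0)=\frac12(M_t-M_t\circ r_t)$ a.e.\ for $\PP^m$. Here the time reversal $r_t$ preserves $\PP^m$, and $M$ is a continuous martingale with $\langle M\rangle_t=2\int_0^t|\nabla g|^2(B_u)\,du$. By the Burkholder--Davis--Gundy and Jensen inequalities, the left-hand side is at most
\[
\E^mM_t^4\le C\,\E^m\langle M\rangle_t^2\le Ct^2\int|\nabla g|^4dm.\qedhere
\]
\end{proof}

\subsection{Two-Sided Heat Kernel Bounds}
\begin{lem}\label{lem:kernel}
Let $x\in X$, $t>0$, and write $U_r=U_r(x)$.
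\begin{itemize}
\item[{\rm (a)}] For all $r,R>0$, we have $\bigl(\HH_t\delta_x(U_r)\bigr)^2m(U_R)\le e^{2a_tR^2}m(U_r)$.
\item[{\rm (b)}] The measures $\HH_t\delta_y$ have densities $p_t(y,\cdot)\in L^2(m)$ with $p_t$ symmetric and with the following property. If $m(U_\rho)=1$ and $\HH_t\delta_x(U_\rho)\ge1/2$, then for $R\ge\rho$ and $y,y',z\in U_R$,
\[
C^{-1}\le p_t(y,z)\le C,\qquad|p_t(y,z)-p_t(y',z)|\le Cd(y,y'),
\]
where $C$ depends only on $\kappa,t,\rho,R$.
\end{itemize}
\end{lem}
On any fixed space, the hypothesis of (b) holds for large $\rho$ after multiplying $m$ by a constant. So $\log p_t$ is always bounded and Lipschitz on bounded sets. In particular, $\HH_t\delta_x$ has full support.

\begin{proof}
For (a), apply (F4) with $p=2$ and $f=\mathbf 1_{U_r}$, and integrate over $y\in U_R$.

For (b), put $s=t/2$ and let $h_y$ be the density of $\HH_s\delta_y$. Integrating (F4) over $U_\rho$ in its second variable gives
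\[
m(U_\rho)(P_sf(y))^p\le\exp\Bigl(\frac{4p}{p-1}a_sR^2\Bigr)\|f\|_p^p,\qquad y\in U_R.
\]
By duality, $h_y\in L^2\cap L^6$ for every $y$. Define $p_t(y,z)=\int h_yh_z\,dm=P_sh_z(y)$. By the symmetry of $P_s$, this is a density of $\HH_t\delta_y$, and it lies in $L^2$.

Now assume the hypothesis of (b). Then $\|h_y\|_2+\|h_y\|_6\le C$ on $U_R$. Hence, for $y,z\in U_R$,
\[
p_t(y,z)\le C,\qquad P_s(h_z^3)(y)\le\|h_y\|_2\|h_z\|_6^3\le C.
\]
For $0<\e\le1$, H\"older's inequality gives $P_s(h_z^{1+\e})\le(P_sh_z)^{1-\e/2}(P_s(h_z^3))^{\e/2}$. Therefore (F4) with $p=1+\e$ yields
\begin{equation}\label{eq:interp}
p_t(y,z)^{1+\e}\le C^\e\,e^{2a_sd^2(y,y')/\e}\,p_t(y',z)^{1-\e/2},\qquad y,y',z\in U_R.
\end{equation}
Taking $\e=1$ gives $p_t(y',z)\ge C^{-1}p_t(y,z)^4$. By hypothesis, $p_t(x,z_0)\ge1/2$ for some $z_0\in U_\rho$. Applying the last inequality once in each variable proves the lower bound.

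Finally, if $0<d(y,y')\le1$, take $\e=d(y,y')$ in \eqref{eq:interp}. Taking logarithms and using the two-sided bounds, we get $\log p_t(y,z)-\log p_t(y',z)\le Cd(y,y')$. This proves the Lipschitz bound, which is trivial for $d(y,y')>1$.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{exa}[\bf Time Zero Is Needed]
Let $X_n=\R$, $m_n=e^{-ny^2}dy$ and $\x_n=1$. These are RCD$(0,\infty)$ spaces. For every $t>0$, $B_t^n$ converges in law to $0$, the Brownian motion of a one-point space. However, $m_n(U_{1/2}(1))/m_n(U_2(1))\to0$, so no normalization of these pointed spaces has a pmG limit. Thus $k=0$ cannot be omitted from Theorem \ref{thm:main}(iii).
\end{exa}

\begin{exa}[\bf Distances Along a Path Are Not Enough]
On $\R$ with base point $0$, consider $m=\cosh^2(y)\,dy$ and $m'=e^{2y}dy$. Both are RCD$(-2,\infty)$, and they are not isomorphic up to normalization. The Brownian motion for $m'$ has constant drift $2$. The one for $m$ is the Doob transform of the standard one by $\cosh y=\frac12(e^y+e^{-y})$. Its law is therefore the classical equal mixture of the laws with drifts $\pm2$. So $(|B_s-B_t|)_{s,t\ge0}$ has the same law on both spaces. Hence Theorem \ref{thm:main}(ii) cannot be replaced by convergence of the distances along the path.
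\end{exa}

\begin{exa}[\bf Optimality in Theorem \ref{thm:heat}]\label{ex:sharp}
Let $0<\e\le1$, $\beta\ge1$ and $X=X'=[-\e,\e]\times\R$, with
\[
m=e^{-\beta y_2}dy,\qquad m'=e^{-\beta(y_2+\e y_1)}dy.
\]
Both spaces are RCD$(0,\infty)$. The shear $(y_1,y_2)\mapsto(y_1,y_2-\e y_1)$ sends $m$ to $m'$, so we may take $\delta=\e^2$. Let $\mu=\mu'=\phi^2dy$ with $\phi\in C_c^\infty(U_{\e/4}(0))$ and $\|\phi\|_{L^2(dy)}=1$. Put $t=1/(2\beta)$, and let $\beta\to\infty$ with $\e$ and $\phi$ fixed. Then $\ell^2\to(2+\e^2)/4<1$.

The first coordinates of the two Brownian motions are reflected Brownian motions on $[-\e,\e]$ with drifts $0$ and $-\beta\e$. Their displacements at time $t$ converge in probability to $0$ and $-\e/2$. Comparing their means gives
\[
\liminf_{\beta\to\infty}W_2(\HH_t\mu,\HH'_t\mu)\ge\e/2=\sqrt\delta/2.
\]
\end{exa}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
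Clearly (ii) implies (iii) and (iv). We first prove (i)$\Rightarrow$(ii), and then use it for the converse.

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)} and of the last assertion]
We may assume that $c_n=1$. For $f_n:X_n\to\R$ and $f:X_\infty\to\R$, write $f_n\rightsquigarrow f$ if the functions are Borel and uniformly bounded, and $f_n(z_n)\to f(z)$ whenever $X_n\ni z_n\to z\in X_\infty$. By Skorokhod's representation theorem,
\begin{equation}\label{eq:cont}
f_n\rightsquigarrow f,\quad\mathcal P(X_n)\ni\nu_n\to\nu\in\mathcal P(X_\infty)\quad\Longrightarrow\quad\nu_n(f_n)\to\nu(f).
\end{equation}
It therefore suffices to prove $\B_n^{y_n}\to\B_\infty^y$ whenever $X_n\ni y_n\to y\in X_\infty$. In this proof, $B^n$ and $B^\infty$ denote processes with these laws.

\emph{Step 1: finite-dimensional distributions.} By (F7) and \eqref{eq:cont}, $f_n\rightsquigarrow f$ implies $P^n_tf_n\rightsquigarrow P_t^\infty f$. Multiplication by an element of $C_b(Z)$ also preserves the relation $\rightsquigarrow$. By induction and the Markov property, the finite-dimensional distributions converge.

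\emph{Step 2: real-valued observables.} Fix $T>0$ and an $L$-Lipschitz function $g$ on $Z$ with bounded support. Put
\[
w_\eta=\sup\{|g(B_t)-g(B_s)|:s,t\le T,\ |t-s|\le\eta\}.
\]
For $r>0$, let $\lambda_n$ be the normalized restriction of $m_n$ to $U_r(y_n)$. Applying \eqref{eq:coupling} to $y_n$ and each point of this ball, and then averaging, gives
\[
\E_n^{y_n}w_\eta\le2Lre^{\kappa T}+\E_n^{\lambda_n}w_\eta.
\]
By (i), $\liminf_nm_n(U_r(y_n))>0$ and $\sup_nm_n(\supp[g])<\infty$. Lemma \ref{lem:moment} thus gives $\E_n^{\lambda_n}|g(B_t)-g(B_s)|^4\le C|t-s|^2$, with $C$ independent of $n$. By Kolmogorov's criterion, $\sup_n\E_n^{\lambda_n}w_\eta\to0$ as $\eta\to0$. Since $r$ is arbitrary, $\sup_n\E_n^{y_n}w_\eta\to0$ as well.

Together with Step 1, this shows that $G(B^n)\to G(B^\infty)$ in law in $C([0,T];\R^l)$ for every $G=(g_1,\dots,g_l)$ with $g_i\in{\rm Lip}_{bs}(Z)$.

\emph{Step 3: paths in $Z$.} Given $\e>0$, choose a compact set that contains $B^\infty([0,T])$ with probability at least $1-\e$. Let $z_1,\dots,z_l$ be an $\e$-net of it, and put $g_i=(3\e-d(\cdot,z_i))^+$. By Step 2 and gluing, for large $n$ we can couple $B^n$ and $B^\infty$ so that, with probability at least $1-\e$,
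\[
\max_i\sup_{t\le T}|g_i(B_t^n)-g_i(B_t^\infty)|<\e.
\]
Suppose that both events occur. For each $t\le T$ there is $i$ with $d(B_t^\infty,z_i)\le\e$. Then $g_i(B^n_t)>\e$, so $d(B_t^n,z_i)<2\e$. Hence $\sup_{t\le T}d(B_t^n,B_t^\infty)\le3\e$ with probability at least $1-2\e$. Since $T$ and $\e$ are arbitrary, the claim follows.
\end{proof}

For the converse we need a compactness lemma and a uniqueness lemma.

\begin{lem}\label{lem:compact}
Suppose that Assumption \ref{asmp} holds for $n\in\N$, that $\x_n\to\x\in Z$, and that $\{\HH^n_\tau\delta_{\x_n}\}$ is tight. Suppose also that for each $r>0$ there is $t>0$ with
\begin{equation}\label{eq:charge}
\liminf_{n\to\infty}\HH_t^n\delta_{\x_n}(U_r(\x_n))>0.
\end{equation}
Then a subsequence converges in $Z$, up to normalization, to an RCD$(K,\infty)$ space with base point $\x$.
\end{lem}
\begin{proof}
By tightness, there is $\rho$ with $\HH^n_\tau\delta_{\x_n}(U_\rho(\x_n))\ge1/2$ for all $n$. Normalize so that $m_n(U_\rho(\x_n))=1$. Lemma \ref{lem:kernel}(b) gives
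\[
m_n\le C_R\,\HH^n_\tau\delta_{\x_n}\quad\text{on }U_R(\x_n),
\]
with $C_R$ independent of $n$. So the restrictions of $m_n$ to any bounded set have bounded mass and are tight. By a diagonal argument, a subsequence converges against $C_{bs}(Z)$ to a measure $m'$ that is finite on bounded sets.

Lemma \ref{lem:kernel}(a) with $R=\rho$, together with \eqref{eq:charge}, gives $\liminf_nm_n(U_r(\x_n))>0$ for every $r$. Hence $\x\in\supp[m']$. The limit is RCD$(K,\infty)$ by (F7).
\end{proof}

\begin{lem}\label{lem:unique}
Let $m$ and $m'$ be RCD$(K,\infty)$ measures with full support on the same space $(X,d)$, and let $x\in X$. If $\HH_{k\tau}\delta_x=\HH'_{k\tau}\delta_x$ for all $k\ge1$, then $m'=cm$ for a constant $c>0$.
\end{lem}
\begin{proof}
Put $u_t=p_t(x,\cdot)$ and $u'_t=p'_t(x,\cdot)$, and let $\psi\in{\rm Lip}_{bs}(X)$. Since $u_\tau\in L^2(m)$, the spectral theorem gives a finite signed measure $\sigma$ on $[0,\infty)$ such that
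\[
\int\psi u_t\,dm=\int\psi\,P_{t-\tau}u_\tau\,dm=\int e^{-\lambda(t-\tau)}d\sigma(\lambda),\qquad t\ge\tau.
\]
Similarly we obtain $\sigma'$ from $m'$. By hypothesis, $\sigma$ and $\sigma'$ agree on polynomials in $e^{-\lambda\tau}$. The Weierstrass theorem gives $\sigma=\sigma'$. Thus $u_tm=u'_tm'$ for all $t\ge\tau$.

Write $u=u_{2\tau}$, $u'=u'_{2\tau}$, $\mu=um=u'm'$ and $w=\log u-\log u'$. Then $m'=e^wm$. By Lemma \ref{lem:kernel}, $w$ is bounded and Lipschitz on bounded sets. By (F6) and locality, $m$ and $m'$ define the same gradients for such functions.

Differentiating $\int\psi u_t\,dm=\int\psi u'_t\,dm'$ at $t=2\tau$ gives $\int\langle\nabla\psi,\nabla u\rangle dm=\int\langle\nabla\psi,\nabla u'\rangle dm'$. In other words,
\begin{equation}\label{eq:harmonic}
\int\langle\nabla\psi,\nabla w\rangle\,d\mu=0\qquad\text{for all }\psi\in{\rm Lip}_{bs}(X).
\end{equation}
Moreover, (F2) gives $\int|\nabla w|\,d\mu\le I_m(\mu)^{1/2}+I_{m'}(\mu)^{1/2}<\infty$.

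Let $\chi_R=(1-d(\cdot,U_R(x))/R)^+$ and take $\psi_R=\chi_R\arctan w$ in \eqref{eq:harmonic}. We obtain
\[
\int\chi_R\frac{|\nabla w|^2}{1+w^2}\,d\mu\le\frac{2}{R}\int|\nabla w|\,d\mu\longrightarrow0\qquad(R\to\infty).
\]
So $|\nabla w|=0$ a.e. By (F5), $\psi_R$ is then $(2/R)$-Lipschitz. Letting $R\to\infty$ shows that $w$ is constant.
\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)} and {\rm(iv)$\Rightarrow$(i)}]
In both cases, $\x_n\to\x_\infty$ and $\HH_\tau^n\delta_{\x_n}\to\HH^\infty_\tau\delta_{\x_\infty}$. The limit charges every ball centered at $\x_\infty$, so \eqref{eq:charge} holds with $t=\tau$. By Lemma \ref{lem:compact}, every subsequence has a further subsequence that converges, up to normalization, to an RCD$(K,\infty)$ space $(X',d,m',\x_\infty)$.

Along this subsequence the Brownian motions converge to the one on $X'$, by (i)$\Rightarrow$(ii). In particular $\HH'_\tau\delta_{\x_\infty}=\HH_\tau^\infty\delta_{\x_\infty}$. Taking supports gives $X'=X_\infty$.

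Under (iii), we also get $\HH'_{k\tau}\delta_{\x_\infty}=\HH^\infty_{k\tau}\delta_{\x_\infty}$ for all $k$. Under (iv), disintegrating the law of $(B_\tau,B_{2\tau})$ gives $\HH'_\tau\delta_y=\HH^\infty_\tau\delta_y$ for a dense set of $y$. By (F3) this holds for every $y$, and the same conclusion follows by iteration. In either case, Lemma \ref{lem:unique} shows that $m'$ is a multiple of $m_\infty$.

Finally, let $\chi=(1-d(\cdot,\x_\infty))^+$ and put $c_n=m_\infty(\chi)/m_n(\chi)$, which is defined for large $n$. Along each of the subsequences above, $c_nm_n\to m_\infty$ against $C_{bs}(Z)$. Hence the whole sequence converges.
\end{proof}

\section{Proof of Theorem \ref{thm:compact}}
Suppose that $\{\B_n^{\x_n}\}$ is tight. Then $\{\x_n\}$ is relatively compact and $\{\HH^n_\tau\delta_{\x_n}\}$ is tight for any $\tau>0$. Compact sets of paths are equicontinuous at time zero. So for every $r>0$ there is $t>0$ with $\inf_n\HH^n_t\delta_{\x_n}(U_r(\x_n))\ge1/2$. Lemma \ref{lem:compact} therefore applies along every subsequence on which $\x_n$ converges.

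Conversely, if the spaces subconverge as stated, then (F7) and Theorem \ref{thm:main} show that $\{\B_n^{\x_n}\}$ is relatively compact, hence tight. They also identify its limit points. \qed

\section{Proof of Theorem \ref{thm:heat}}\label{sec:heat}
Let $\pi$ be any coupling of $m$ and $m'$. Disintegrate it as
\[
\pi(dx,dy)=m(dx)Q(x,dy)=m'(dy)Q'(y,dx),
\]
and put $q(x)=\int d^2(x,y)Q(x,dy)$ and $q'(y)=\int d^2(x,y)Q'(y,dx)$. Suppose that $\sigma=\rho m\in\mathcal P_2(X)$ has finite entropy and $\sigma(q)<\infty$. Then $\sigma Q$ has density $\int\rho(x)Q'(\cdot,dx)$ with respect to $m'$. The obvious coupling and Jensen's inequality give
\begin{equation}\label{eq:transfer}
W_2^2(\sigma,\sigma Q)\le\sigma(q),\qquad\Ent_{m'}(\sigma Q)\le\Ent_m(\sigma).
\end{equation}
The same holds with the two spaces exchanged.

For $\mu\in\mathcal P_2(X)$ and $\mu'\in\mathcal P_2(X')$, write $\mu_t=\HH_t\mu$, $\mu_t'=\HH'_t\mu'$ and
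\[
D(s,t)=W_2(\mu_s,\mu'_t),\qquad J(t)=e^{-2\kappa t}\bigl(I_m(\mu_t)+I_{m'}(\mu'_t)\bigr).
\]
By (F2), each of the two summands of $J$ is non-increasing. The next lemma is the basis of both quantitative theorems.

\begin{lem}\label{lem:key}
Let $0<t_1<\dots<t_M\le T$ and $0<\gamma\le1$. Put $h_k=t_{k+1}-t_k$, $J_k=J(t_k)$ and
\[
\e_k^2=\mu'_{t_k}(q')+\mu_{t_k+h_k/2}(q)+\mu'_{t_{k+1}}(q').
\]
Then, with $C=C(\kappa,T)$,
\[
D(t_M,t_M)^2\le e^{\gamma+Ct_M}\Bigl\{D(t_1,t_1)^2+C\sum_{k<M}h_k^2(J_k-J_{k+1})+C\max_{k<M}h_k^2J_k+\frac{CM}{\gamma}\sum_{k<M}\e_k^2\Bigr\}.
\]
\end{lem}
\begin{proof}
Consider one interval $[a,b]=[t_k,t_{k+1}]$, with length $h$ and midpoint $c$. We may assume that $\e=\e_k$ is finite. Put $D_0=D(a,a)$, $E(t)=\Ent_m(\mu_t)$ and $E'(t)=\Ent_{m'}(\mu'_t)$. Let $\lambda$ be the sum of the lengths of the two curves on $[a,b]$. Then $D\le D_0+\lambda$ on $[a,b]^2$, and $\lambda^2\le Ch^2J(a)$ by (F2).

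We advance the two times along the staircase
\[
(a,a)\to(c,a)\to(c,b)\to(b,b).
\]
That is, we apply (F1) three times:
\begin{itemize}
\item to $\mu_t$ on $[a,c]$, with $\sigma=\mu'_aQ'$;
\item to $\mu'_t$ on $[a,b]$, with $\sigma=\mu_cQ$;
\item to $\mu_t$ on $[c,b]$, with $\sigma=\mu'_bQ'$.
\end{itemize}
By \eqref{eq:transfer}, the three measures $\sigma$ have entropies at most $E'(a)$, $E(c)$ and $E'(b)$, respectively. Also, each distance occurring in these inequalities differs by at most $\e$ from the corresponding value of $D$. Replacing the six squared distances on the left-hand sides by values of $D^2$ costs at most $\e(2D_0+2\lambda+\e)$ each. The sum then telescopes, and we get
\begin{equation}\label{eq:cell}
D(b,b)^2\le D_0^2+2S+6\e(2D_0+2\lambda+\e)+2\kappa h(D_0+\lambda+\e)^2,
\end{equation}
where
\[
S=\Bigl(hE(c)-\int_a^bE\,dt\Bigr)+\Bigl(\frac h2\bigl(E'(a)+E'(b)\bigr)-\int_a^bE'\,dt\Bigr).
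\]
These are the errors of the midpoint rule and the trapezoidal rule. Integration by parts gives
\[
S=\int_a^b\zeta(t)\dot E(t)\,dt+\int_a^b(t-c)\dot E'(t)\,dt,
\]
with $\zeta(t)=t-a$ on $[a,c)$ and $\zeta(t)=t-b$ on $[c,b]$. Both weights have mean zero and are bounded by $h$. So $|S|$ is at most $h^2$ times the sum of the oscillations of $I_m(\mu_t)$ and $I_{m'}(\mu'_t)$ on $[a,b]$. The monotonicity in (F2) now gives
\[
|S|\le Ch^2(J(a)-J(b))+Ch^3J(a).
\]
For $0<\theta\le1$, we have $12\e D_0\le\theta D_0^2+36\e^2/\theta$, and the same with $\lambda$ in place of $D_0$. Hence \eqref{eq:cell} implies
\[
D(b,b)^2\le(1+\theta+Ch)D_0^2+Ch^2(J(a)-J(b))+C(\theta+h)h^2J(a)+C\e^2/\theta.
\]
Take $\theta=\gamma/M$ and iterate over $k$. Since $\sum_k(\theta+Ch_k)\le\gamma+Ct_M$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
We may assume that $\ell<\infty$. Take $t_k=kt/M$ and $\gamma=1$ in Lemma \ref{lem:key}. We have $q,q'\le\delta^2$ a.e., so $\e_k^2\le3\delta^2$. By (F2), $J_k\le\ell^2/t^2$ and $D(t_1,t_1)\le D(0,0)+C\ell/M$. The first sum telescopes, and we obtain
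\[
D(t,t)^2\le C\bigl(D(0,0)^2+\ell^2/M^2+M^2\delta^2\bigr).
\]
The choice $M=\lfloor\sqrt{\ell/\delta}\rfloor+1$ proves the estimate. Example \ref{ex:sharp} proves the optimality.
\end{proof}

\section{Proof of Theorem \ref{thm:path}}\label{sec:path}
We keep the notation of Section \ref{sec:heat}. Constants now depend only on $K,N,T$. We may assume that $W_2(\nu,\nu')<\infty$. In both cases (a) and (b),
\begin{equation}\label{eq:q}
(\HH_t\nu)(q)\le\delta^2,\qquad(\HH'_t\nu')(q')\le\delta^2\qquad\text{for all }t>0.
\end{equation}
In case (b) this follows from $\HH_t\nu\le\Lambda m$ and $\HH'_t\nu'\le\Lambda m'$. We first estimate one time step from a pair of points.

\begin{lem}\label{lem:block}
Let $0<\tau\le T$, $0<\gamma\le1$, and let $M\ge1$ be an integer. Put $t_k=\tau(k/M)^4$ and
\[
V(x,y)=\sum_{1\le k<M}\bigl(P'_{t_k}q'(y)+P_{(t_k+t_{k+1})/2}\,q(x)+P'_{t_{k+1}}q'(y)\bigr).
\]
Then, for all $x\in X$ and $y\in X'$,
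\[
W_2^2(\HH_\tau\delta_x,\HH'_\tau\delta_y)\le e^{C(\gamma+\tau)}\Bigl\{d^2(x,y)+\frac{C\tau}{M^2}+\frac{C\tau}{\gamma M^4}+\frac{CM}{\gamma}V(x,y)\Bigr\}.
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:key} with $\mu=\delta_x$ and $\mu'=\delta_y$, so that $\sum\e_k^2=V(x,y)$. By (F8), $J(t)\le C/t$. Therefore $D(t_1,t_1)\le d(x,y)+C\sqrt{t_1}$, which gives
\[
D(t_1,t_1)^2\le(1+\gamma)d^2(x,y)+\frac{C\tau}{\gamma M^4}.
\]
Next, $h_k^2\le H_k:=(15\tau k^3M^{-4})^2$ and $J_k\le CM^4/(\tau k^4)$. So $h_k^2J_k\le C\tau/M^2$. Since $J_k$ is non-increasing and $H_0=0$, summation by parts gives
\[
\sum_{k<M}h_k^2(J_k-J_{k+1})\le\sum_{k<M}(H_k-H_{k-1})J_k\le\frac{C\tau}{M^4}\sum_{k<M}k\le\frac{C\tau}{M^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:marg}]
Take $\tau=t$ and $\gamma=1$ in Lemma \ref{lem:block}, and integrate against an optimal coupling of $\nu$ and $\nu'$. By \eqref{eq:q}, the integral of $V$ is at most $3M\delta^2$. The convexity of $W_2^2$ gives
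\[
W_2^2(\HH_t\nu,\HH'_t\nu')\le C\bigl(W_2^2(\nu,\nu')+M^{-2}+M^2\delta^2\bigr).
\]
Now choose $M=\lceil\delta^{-1/2}\rceil$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:path}]
Put $\tau=\gamma=\sqrt\delta$, $M=\lceil\delta^{-1/4}\rceil$ and $L=\lceil T/\tau\rceil$. Lemma \ref{lem:block} becomes
\begin{equation}\label{eq:step}
W_2^2(\HH_\tau\delta_x,\HH'_\tau\delta_y)\le e^{C_0\tau}\bigl(d^2(x,y)+R(x,y)\bigr),\qquad R=C\delta+\frac{CM}{\tau}V.
\end{equation}

\emph{Step 1: the grid times.} Define a Markov chain $(\xi_j,\xi'_j)$ on $X\times X'$ as follows. Its initial law is an optimal coupling of $\nu$ and $\nu'$. Its transition from $(x,y)$ is a measurably chosen optimal coupling of $\HH_\tau\delta_x$ and $\HH'_\tau\delta_y$ \cite[Corollary 5.22]{Vi09}. The two components have the laws of $(B_{j\tau})_j$ and $(B'_{j\tau})_j$. By gluing, the chain extends to a coupling of $B$ and $B'$.

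Let $\mathcal F_j$ be the filtration of the chain. Put $Y_j=e^{-C_0\tau j}d^2(\xi_j,\xi'_j)$ and $R_j=R(\xi_j,\xi'_j)$. By \eqref{eq:q},
\[
\E R_j\le C\delta+CM^2\delta^2/\tau\le C\delta.
\]
By \eqref{eq:step}, $\E[Y_{j+1}\mid\mathcal F_j]\le Y_j+R_j$. Hence $Y_j+\E[\sum_{j\le i<L}R_i\mid\mathcal F_j]$, $0\le j\le L$, is a nonnegative supermartingale. Its initial mean $\Sigma$ satisfies
\[
\Sigma\le W_2^2(\nu,\nu')+CL\delta\le W_2^2(\nu,\nu')+C\sqrt\delta.
\]
The maximal inequality gives $\PP(\max_jY_j\ge r^2)\le\Sigma/r^2$. Integrating in $r$ yields $\E\max_j\sqrt{Y_j}\le2\sqrt\Sigma$. Therefore
\begin{equation}\label{eq:grid}
\E\max_{j\le L}d(B_{j\tau},B'_{j\tau})\le C\bigl(W_2(\nu,\nu')+\delta^{1/4}\bigr).
\end{equation}

\emph{Step 2: between the grid times.} Summing (F9) over annuli and using the Bishop--Gromov inequality gives
\[
\PP^x(d(x,B_t)\ge r)\le Ce^{-r^2/(Ct)}\qquad(x\in X,\ t\le1,\ r>0).
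\]
If the path leaves $U_{2r}(x)$ by time $\tau$, then $B_\tau$ is at distance at least $r$ from $x$ or from the exit point. The strong Markov property thus gives
\[
\PP^x\Bigl(\sup_{t\le\tau}d(x,B_t)\ge2r\Bigr)\le2Ce^{-r^2/(C\tau)}.
\]
A union bound over the $L$ intervals, integrated in $r$, shows that
\[
\E\max_{j<L}\ \sup_{j\tau\le t\le(j+1)\tau}d(B_t,B_{j\tau})\le C\sqrt{\tau\log(2L)}\le C\delta^{1/4}\sqrt{\log(1/\delta)}.
\]
The same bound holds for $B'$. Adding both bounds to \eqref{eq:grid} proves \eqref{eq:path}.
\end{proof}

\end{document}
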